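\documentclass[11pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{\bfseries Theorem}
\newtheorem{lem}[thm]{\bfseries Lemma}
\newtheorem{prop}[thm]{\bfseries Proposition}
\newtheorem{defn}[thm]{\bfseries Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\bits{\{0,1\}}
\def\kNN{k\text{-}NN}
\def\dist{\operatorname{dist}}
\def\rnd#1{\lfloor #1\rceil}

\begin{document}

\title{The largest nearest neighbor complexity of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-nearest neighbor complexity of a Boolean function is the least number of
labeled prototypes in $\R^n$ such that a vote among the $k$ closest ones
reproduces the function. We show that its maximum over $n$-variable functions is
$\Theta(k+2^n/(n\log(kn)))$, uniformly in $k$, and that almost all functions have
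complexity of this order. For $k=1$ the answer is $\Theta(2^n/(n\log n))$, where
the previous bounds were $\Omega(2^n/n^2)$ and $O(2^n/n)$. This closes a gap left
open by Hajnal, Liu and Tur\'an. Their lower bound for an explicit $n$-variable
function is raised from $2^{n/4}$ to $2^{n/2}/n^{O(1)}$. We also show that nearest
neighbor and max-plus representations have the same size up to a factor of two,
and that every Boolean function has a depth-2 threshold circuit with $O(2^n/n^2)$
gates.
\end{abstract}

\section{Introduction}

A finite set of positive and negative prototypes in $\R^n$ defines a Boolean
function: a vertex of the cube receives the label of the closest prototype or,
more generally, the majority label of the $k$ closest ones. Hajnal, Liu and
Tur\'an~\cite{HLT} asked how many prototypes a function may require. For $k=1$ they
proved that $(4+o(1))2^n/n$ always suffice, that almost all functions need more
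than $2^{n/2}/n$, and that mod 2 inner product on a total of $n$ variables needs
$2^{n/4}$. Anthony~\cite{Anthony} recently raised the bound for almost all
functions to $2^{n-1}/n^2$, for every $k$.

We determine the order of the largest complexity for every $k$. It is
\[
\Theta\left(k+\frac{2^n}{n\log (kn)}\right).
\]
Thus for a single neighbor neither of the earlier bounds is of the right order, and
the answer is $\Theta(2^n/(n\log n))$. Polynomially many neighbors can save only a
constant factor, and the order $2^n/n^2$ is reached only when $k$ is exponential
in $n$.

The lower bound is a counting argument, and most of the work goes into the upper
bound. For $k=1$, each coordinate of a prototype has to account for about $\log n$
bits of the truth table. We achieve this by slicing the cube with a random linear
function. Inside a slice there are so many essentially different halfspaces that
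even a set of density $1/n^3$ can be largely covered by halfspaces which, on
average, cut off $\Omega(n)$ of its points and no other point.

For explicit functions we double the exponent of the lower bound in~\cite{HLT}: a
function computable in polynomial time requires $2^{n/2}/n^{O(1)}$ prototypes. The
proof uses monochromatic rectangles in place of sign-rank. We also show that
sign-rank cannot improve the bound for inner product by more than a constant factor.

Two further questions of~\cite{HLT} are answered along the way. Polynomial nearest
neighbor complexity coincides with the class \emph{max-plus PTF}, and the largest
number of gates needed in a depth-2 threshold circuit is $\Theta(2^n/n^2)$.

\section{Related work}

The results closest to our main theorem are those of~\cite{HLT} and~\cite{Anthony}
quoted above. Anthony applies Warren's theorem~\cite{Warren} to the comparisons
between pairs of distances. We apply it to a single polynomial for each input. This
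polynomial is obtained by exponentiating linear forms, as in Hansen and
Podolskii~\cite{HP} and in~\cite{HLT}.

DiCicco \emph{et al.}~\cite{DPR} show that max-plus representations can be simulated
by prototypes if an extra variable is allowed. They reduce $k$ neighbors to one by
summing over $k$-sets of prototypes, and they simulate certain depth-2 circuits with
many neighbors. We use variants of all three ideas. Kilic \emph{et al.}~\cite{KSB}
study symmetric functions and the precision of prototypes, and Redina~\cite{Redina}
studies the effect of changing a few values of a function.

Partitioning a cube into spheres and grouping inputs by their pattern of values goes
back to Lupanov~\cite{Lupanov}. The construction for $k=1$ is motivated by the
theorem of B\'ar\'any and P\'or~\cite{BP} that $0/1$ polytopes can have
$n^{\Omega(n)}$ facets, although that theorem is not used. The construction for large
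$k$ also applies to the exact hyperplane covers of Aaronson \emph{et al.}~\cite{AGGJK},
who give bounds of order $2^n/n^2$ and $2^n/n$.

Large monochromatic rectangles were used against decision lists by Impagliazzo and
Williams~\cite{IW} and Chattopadhyay \emph{et al.}~\cite{CMMS}. We obtain them for
nearest neighbors by the exchange argument familiar from optimal transport. The
explicit function is the two-source extractor of Li~\cite{Li}.

\section{Preliminaries}

Logarithms are to base 2. The weight of a Boolean vector $x$ is $|x|$, and $x^{(i)}$
is $x$ with coordinate $i$ flipped. The \emph{sphere} with center $c$ is the set of
all $c^{(i)}$. The \emph{density} of $Y\subseteq\bits^b$ is $|Y|/2^b$. A \emph{form} is
a real affine function. Norms $\|\cdot\|$ and distances $\dist$ are Euclidean.

\begin{defn}[\cite{HLT}]
A $k$-nearest neighbor representation of $f:\bits^n\to\bits$ is a set of at least $k$
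points of $\R^n$, each labeled positive or negative, with the following property. For
every $x\in\bits^n$ some $k$ of the points are strictly closer to $x$ than the others,
and $f(x)=1$ iff at least $k/2$ of these are positive. The smallest size of such a set
is $\kNN(f)$, and $NN(f)=1\text{-}NN(f)$.
\end{defn}

For $k=1$ one may also allow ties between prototypes with the same label. A small
perturbation shows that this does not change $NN(f)$.

\begin{defn}
A max-plus representation of $f$ of order $k$ is a list of at least $k$ forms, each
carrying a vote $\pm1$, such that at every $x\in\bits^n$ the forms have distinct values,
and $f(x)=1$ iff the votes of the $k$ largest have nonnegative sum. The smallest length
of such a list is $MP_k(f)$.
\end{defn}

Ties that do not affect the outcome can be removed by perturbing the constant terms,
and we do this without further mention.

\begin{prop}\label{pr:forms}
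\begin{itemize}
\item[a)] $MP_k(f)\le \kNN(f)\le 2MP_k(f)$.
\item[b)] If $k'\le k$ and $k'$ is odd, then $MP_k(f)\le MP_{k'}(f)+k-k'$.
\end{itemize}
\end{prop}

\begin{proof}
The first inequality of \emph{a)} holds because $-\|x-p\|^2$ agrees with a form on the
cube. For the second, write $x=(x_1,x')$ and $o=(\frac12,\ldots,\frac12)\in\R^{n-1}$.
For each form $L$ of a representation and each $e\in\bits$, write
$L(e,x')=a\cdot(x'-o)+c_e$, and put
$t_e=(1-2\varepsilon c_e-\varepsilon^2\|a\|^2)^{1/2}$ for a small $\varepsilon>0$.
Replace $L$ by the two prototypes
\[
p_0=(-t_0,\ o+\varepsilon a),\qquad p_1=(1+t_1,\ o+\varepsilon a),
\]
both labeled by its vote. Then
\[
\|x-p_e\|^2=
\begin{cases}
(n+3)/4-2\varepsilon L(x) & \text{if } x_1=e,\\
(n+15)/4+O(\varepsilon) & \text{if } x_1\ne e.
\end{cases}
\]
So for small $\varepsilon$ the $k$ closest prototypes correspond to the $k$ largest forms.

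For \emph{b)}, add $k-k'$ very large constant forms whose votes sum to $0$ or $-1$. The
original sum of votes is odd, so the outcome is unchanged.
\end{proof}

For $k=1$, part \emph{a)} shows that the containment of $NN$ in \emph{max-plus PTF}
considered in~\cite{HLT} is an equality.

Both upper bounds start from the following decomposition. Let $\ell$ be a power of two,
and index the coordinates of $\bits^\ell$ by the vectors $i\in\mathbb F_2^{\log\ell}$.
Every vertex has exactly one neighbor $c$ with $\sum_i c_i\,i=0$. Hence the spheres with
these centers partition $\bits^\ell$ into $2^\ell/\ell$ sets. Write the input of $f$ as
$(x,y)$ with $y\in\bits^\ell$. For a sphere $S$ of the partition and a nonempty
$P\subseteq S$, let
\begin{equation}\label{eq:pattern}
Y_{S,P}=\bigl\{x\in\bits^{n-\ell}:\ \{y\in S: f(x,y)=1\}=P\bigr\}.
\end{equation}
Then $f^{-1}(1)$ is the disjoint union of the sets $Y_{S,P}\times P$. For fixed $S$ there
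are fewer than $2^\ell$ sets $Y_{S,P}$, and they are disjoint.

If $P=\{c^{(i)}:i\in I\}$ is a subset of any sphere, then
\begin{equation}\label{eq:G}
G_P(y)=1-\sum_{i\in I}|y_i-c_i|-2\sum_{i\notin I}|y_i-c_i|
\end{equation}
agrees with a form on the cube. It is $0$ on $P$, it is $1$ at $c$, and it is at most $-1$
at all other vertices.

We also need a version of the standard level-1 inequality.

\begin{lem}\label{le:smooth}
Let $Y\subseteq\bits^b$ have density $\alpha$, and let $1\le r<b$. For a set $W$ of
coordinates, let $F_W(x)$ be the density of $Y$ in the subcube through $x$ with free
coordinates $W$. If an $r$-set $W$, a coordinate $i\notin W$ and a vertex $x$ are chosen
uniformly, then for every $\lambda>0$
\[
\E\,|F_W(x)-F_W(x^{(i)})|\le 2\lambda\alpha+2e^{-\lambda^2r/2}.
\]
\end{lem}

\begin{proof}
Condition on $R=W\cup\{i\}$ and on $x$ outside $R$. Let $Y'\subseteq\bits^R$ be the
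corresponding section of $Y$, and let $\alpha'$ be its density. The difference in the lemma
is $2|\E_y[1_{Y'}(y)(-1)^{y_i}]|$. Its average over $i\in R$ is $2\E_y[1_{Y'}Z]$, where
$Z=\frac1{|R|}\sum_{i\in R}\pm(-1)^{y_i}$ with suitable fixed signs. As $Z\le1$, this is at
most $2\lambda\alpha'+2\Pr[Z>\lambda]$. Apply Hoeffding's inequality and $\E\alpha'=\alpha$.
\end{proof}

\section{Largest $k$-nearest neighbor complexity}

This section contains the main theorem. Its upper bound rests on two constructions, which
are given in Sections~\ref{sec:many} and~\ref{sec:one}.

\begin{thm}\label{th:main}
\begin{itemize}
\item[a)] For all $n\ge2$, all $k\ge1$ and every $n$-variable Boolean function $f$,
\[
\kNN(f)=O\left(k+\frac{2^n}{n\log(kn)}\right),
\]
where the implied constant is absolute.
\item[b)] For every fixed $0<\varepsilon<1$, almost all $n$-variable Boolean functions $f$
satisfy, for all $k$ simultaneously,
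\[
\kNN(f)\ge\max\left\{k,\ (1-\varepsilon)\frac{2^n}{n\log(kn)}\right\}.
\]
\end{itemize}
\end{thm}

\begin{proof}
For part \emph{a)} we may assume that $n$ is large, since Proposition~\ref{pr:forms} gives
$\kNN(f)\le2(2^n+k)$. If $k\le n^{20000}$ or $k\ge2^n$, the bound follows from
Theorem~\ref{th:one} and Proposition~\ref{pr:forms}. Otherwise let $\ell$ be the largest
power of two not exceeding $10^{-4}\log k$. Then $\log n\le\ell\le10^{-4}n$,
$\ell=\Omega(\log(kn))$ and $2^{1030\ell}+1\le k$. The bound follows from
Theorem~\ref{th:many} and Proposition~\ref{pr:forms}.

For part \emph{b)} we use Warren's theorem~\cite{Warren}: $s$ real polynomials of degree at
most $D$ in $v\le s$ variables have at most $(4eDs/v)^v$ sign patterns without zeros. The
bound $\kNN(f)\ge k$ holds by definition. Put
$m=\lfloor(1-\varepsilon)2^n/(n\log(kn))\rfloor$. We count the functions with
$MP_k(f)\le m$, where we may assume $k\le m$.

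After adding very negative constant forms, such a function has a representation with
exactly $m$ forms $L_i(x)=a_{i,0}+\sum_t a_{i,t}x_t$. Fix the votes. For a $k$-set $I$ of
indices, let $\chi(I)=1$ if its votes have nonnegative sum, and $\chi(I)=-1$ otherwise. For
each $x\in\bits^n$ consider
\[
\sum_{|I|=k}\chi(I)\prod_{i\in I}\Bigl(\zeta_{i,0}\prod_{t=1}^n\zeta_{i,t}^{x_t}\Bigr).
\]
This is a polynomial of degree at most $k(n+1)$ in the $m(n+1)\le 2^n$ variables
$\zeta_{i,t}$. Substitute $\zeta_{i,t}=e^{Ka_{i,t}}$ with $K$ large. The term of the $k$
largest forms then dominates the sum, so the sign of the polynomial determines $f(x)$.
Hence the number of functions is at most
\[
2^m\left(\frac{4ek2^n}{m}\right)^{m(n+1)}.
\]
Here $\log(4ek2^n/m)=\log(kn)+\log\log(kn)+O(1)=(1+o(1))\log(kn)$, uniformly in $k$. The
count is therefore at most $2^{(1-\varepsilon+o(1))2^n}$, and its sum over $k\le2^n$ is
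$o(2^{2^n})$.
\end{proof}

\section{An upper bound for many neighbors}\label{sec:many}

We begin with the simpler construction. Call a set \emph{flat} if it is the intersection of
the cube with a hyperplane.

\begin{thm}\label{th:many}
Let $n$ be sufficiently large, and let $\ell$ be a power of two with
$\log n\le\ell\le10^{-4}n$. For every $n$-variable Boolean function $f$,
\begin{itemize}
\item[a)] $f^{-1}(1)$ is a disjoint union of $O(2^n/(n\ell))$ flat sets,
\item[b)] $MP_{k}(f)\le k+O(2^n/(n\ell))$ for $k=2^{1030\ell}+1$.
\end{itemize}
\end{thm}

\begin{proof}
Put $b=n-\ell$ and $r=1024\ell$. For an $r$-set $W$ of coordinates, a \emph{$W$-star} is a
nonempty subset of $\bits^b$ whose projection to the coordinates outside $W$ is injective
and has its image in a sphere.

\begin{lem}\label{le:stars}
If $U\subseteq\bits^b$ has density $\alpha\ge4^{-\ell}$, then for some $W$ there are disjoint
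$W$-stars in $U$, each with at least $n/8$ points, which cover at least $2|U|/7$ points.
\end{lem}

\begin{proof}
By Lemma~\ref{le:smooth} for $U$, with $\lambda=1/16$, there is a $W$ such that $F=F_W$
satisfies
\[
\E\,|F(x)-F(x^{(i)})|\le\alpha/8+2e^{-2\ell}\le\alpha/4.
\]
Regard $F$ as a function on the cube of the $D=b-r\ge n/2$ coordinates outside $W$. Remove
$W$-stars with at least $D/4$ points from $U$ as long as possible, and let $Z$ be the
projection of what remains. Every vertex has fewer than $D/4$ neighbors in $Z$. With
$\alpha_1=\E[F\,1_Z]$ we get
\[
\tfrac34\alpha_1\le\E\bigl[F(x)\,1_{x\in Z,\ x^{(i)}\notin Z}\bigr]
\le(\alpha-\alpha_1)+\tfrac14\alpha.
\]
Thus $\alpha_1\le5\alpha/7$, and the remaining set has density at most $\alpha_1$.
\end{proof}

Apply the lemma repeatedly to each set $Y_{S,P}$ of (\ref{eq:pattern}). After at most $5\ell$
rounds the density of the remainder is below $4^{-\ell}$. In one more round take its points
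as one-element stars. For fixed $S$ the number of stars is at most
$8\cdot2^b/n+2^\ell4^{-\ell}2^b\le9\cdot2^b/n$. So $f^{-1}(1)$ is partitioned into
$O(2^n/(n\ell))$ sets $A\times P$, where $A$ is a star.

Suppose that the points $a_i$ of a star $A$ project to $c^{(i)}$. In an affine combination
$\sum\lambda_ia_i$, coordinate $i$ equals $\lambda_i$ or $1-\lambda_i$. If the combination is
a vertex of the cube, then all $\lambda_i$ are $0$ or $1$, and so the vertex belongs to $A$.
The same holds for $P$. Hence the affine hull of $A\times P$ contains no other vertex, and a
generic form $L_0$ vanishing on this hull is nonzero at all other vertices. This proves
\emph{a)}.

For \emph{b)}, let $A$ be a $W$-star as above, and let $\rho(x,y)$ be the Hamming distance of
the projection of $x$ from $c$ plus the Hamming distance of $y$ from the center of $S$. On
$A\times P$ we have $\rho=2$. For large $K$, the form $L=L_0+K(2-\rho)$ vanishes on the cube
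exactly at $A\times P$, and it is negative wherever $\rho>2$. For small $\eta>0$ the indicator
of $A\times P$ is $1_{L+\eta>0}-1_{L-\eta>0}$. Summing over all the sets gives
\begin{equation}\label{eq:sum}
f=\sum_{i=1}^m\varepsilon_i\,1_{L_i>0},\qquad\varepsilon_i=\pm1,\quad m=O(2^n/(n\ell)),
\end{equation}
where no $L_i$ vanishes at a vertex.

We bound the number of forms with $L_i(x,y)>0$. If $\rho(x,y)\le2$, then every point of $A$
differs from $x$ in at most three coordinates outside $W$. The stars belonging to one pair
$(S,P)$ and one round are disjoint and have the same $W$, so at most $n^32^r$ of them have
this property. The number in question is therefore at most
\[
2\cdot4^\ell(5\ell+1)\,n^3\,2^{1024\ell}\le2^{1030\ell}<k.
\]

Give $L_i$ the vote $\varepsilon_i$. Add $k$ distinct constant forms, closer to zero than any
value of any $L_i$ on the cube, with votes $-1,+1,-1,\ldots$ in decreasing order of value. If
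$t$ of the $L_i$ exceed zero at a vertex, then the $k$ largest forms are these and the first
$k-t$ constants. By (\ref{eq:sum}), $t$ has the parity of the value of $f$. As $k$ is odd, the
sum of the votes is $1$ where $f=1$, and $-1$ where $f=0$.
\end{proof}

For $\ell=\Theta(n)$, equation (\ref{eq:sum}) gives a depth-2 threshold circuit with
$O(2^n/n^2)$ gates. This matches the counting bound (see, e.g., Kane and Williams~\cite{KW}).
Likewise, part \emph{a)} matches the lower bound of~\cite{AGGJK} for exact hyperplane covers.

\section{An upper bound for a single neighbor}\label{sec:one}

With a single neighbor, votes can no longer cancel. We use sets that are cut off by one
halfspace from a thin slice of the cube.

\begin{thm}\label{th:one}
Every $n$-variable Boolean function $f$ satisfies
\[
NN(f)=O\left(\frac{2^n}{n\log n}\right).
\]
\end{thm}

Let $\rnd{t}$ be the integer nearest to $t$, taken coordinatewise for vectors. Let $H$ be an
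affine map whose coordinates take no value in $\Z+\frac12$ on the cube. (The random maps below
have this property almost surely.) A \emph{fiber} of $H$ is a nonempty set of the form
$\{x:\rnd{H(x)}=v\}$ in the cube. An \emph{$H$-piece} is the set of those points of a fiber at
which some given form exceeds zero.

\begin{lem}\label{le:pieces}
If $H$ has $R$ fibers and $f^{-1}(1)$ is a union of $m$ $H$-pieces, then $MP_1(f)\le R+m$.
\end{lem}

\begin{proof}
For the fiber with value $v$ take the form
\[
Q_v(x)=2v\cdot H(x)-\|v\|^2=\|H(x)\|^2-\|H(x)-v\|^2
\]
with vote $-1$. On its own fiber it is strictly larger than the other such forms. Suppose that
a piece is cut from this fiber by $L$, which we may assume to be nonzero at all vertices. Add
$Q_v+\varepsilon L$ with vote $+1$. For small $\varepsilon>0$, the largest form at $x$ has vote
$+1$ iff $x$ lies in one of the pieces.
\end{proof}

The next lemma provides $d^{\Omega(d)}$ halfspaces in $\bits^d$ with small intersections. The
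superexponential size of this family is the source of the factor $\log n$.

\begin{lem}\label{le:caps}
For every sufficiently large $d$ there are an integer $M\ge2^{0.9d}$ and a random set
$C\subseteq\bits^d$, called a \emph{cap}, such that
\begin{itemize}
\item[a)] $|C|=M$, and $C=\{u:L_C(u)>0\}$ for some form $L_C$,
\item[b)] every vertex lies in $C$ with probability $M/2^d$,
\item[c)] two independent caps satisfy $\Pr[\,|C\cap C'|>d^{-9}M\,]\le d^{-d/7}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu$ be the product measure on $\bits^d$ with means $\theta_i=\frac12\pm\frac{\pi(i)}{100d}$,
where $\pi$ is a uniform permutation of $\{1,\ldots,d\}$ and the signs are uniform and
independent. The sorted list $\mu_1\ge\mu_2\ge\ldots$ of its point masses does not depend on
these choices. Since $\sum_{t\le2^d}1/t\le d$, there is a $t$ with $t\mu_t\ge1/d$. Fix such a
$t$, and put $\nu=\mu_t$, $C=\{u:\mu(u)\ge\nu\}$ and $M=|C|$. Then $M\nu\ge1/d$ and
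$\nu\le0.51^d$, so $M\ge2^{0.9d}$. Part \emph{a)} holds because $\log\mu$ agrees with a form on
the cube, and part \emph{b)} holds by symmetry.

For part \emph{c)}, note that
\[
\nu\,|C\cap C'|\le\sum_u\sqrt{\mu(u)\mu'(u)}
=\prod_{i=1}^d\Bigl(\sqrt{\theta_i\theta_i'}+\sqrt{(1-\theta_i)(1-\theta_i')}\Bigr)
\le e^{-\|\theta-\theta'\|^2/4}.
\]
If $\|\theta-\theta'\|^2\ge d^{1/3}$, this gives $|C\cap C'|\le dMe^{-d^{1/3}/4}\le d^{-9}M$.
Otherwise at least $d/2$ coordinates have $|\theta_i-\theta_i'|\le\sqrt2\,d^{-1/3}$, and hence
$|\pi(i)-\pi'(i)|\le150\,d^{2/3}$. Fix $\pi$ and a set of $\lceil d/2\rceil$ coordinates, and
expose $\pi'$ on them one at a time. Each value meets the condition with conditional
probability $O(d^{-1/3})$. A union bound over the sets gives probability at most
$2^{O(d)}d^{-d/6}\le d^{-d/7}$.
\end{proof}

The main step is the following covering lemma. It is important that the distribution of $H$ does
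not depend on $Y$.

\begin{lem}\label{le:cover}
For every sufficiently large $b$ there is a random affine map $H:\R^b\to\R^2$ with the following
property. For every $Y\subseteq\bits^b$ of density $\alpha\ge b^{-3}$ one can choose, given $H$, a
random family of $H$-pieces contained in $Y$ such that the expected number of pieces is
$O(|Y|/b)$ and the expected size of their union is at least $|Y|/64$. Both expectations include
the choice of $H$.
\end{lem}

The idea is to look for $j=\Omega(b)$ points of $Y$ that lie in one fiber and over one cap, and
are distinguished by $j$ further coordinates. A given cap succeeds with probability about
$b^{-O(j)}$, and there are enough caps to make up for this. A second moment estimate shows that the
successes are spread evenly over $Y$.

\begin{proof}
\emph{The map.} Put $d=\lfloor b/4\rfloor$, $j=\lfloor d/100\rfloor$ and $\kappa=\lceil5\log d\rceil$.
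Order the coordinates uniformly at random, and write a vertex as $(u,z,w)$, where $u\in\bits^d$,
$z\in\bits^j$, and the remaining bits are read as an integer $0\le w<B=2^{b-d-j}$. The $\kappa$
leading bits of $w$ divide its range into $2^\kappa$ intervals, called \emph{blocks}. With $M$ from
Lemma~\ref{le:caps}, put
\[
p=32M,\qquad q=pB,\qquad\sigma=q/d^2\ge p.
\]
Choose independent normal variables $a_1,\ldots,a_d$ with mean $0$ and standard deviation $\sigma$,
and independent uniform variables $\tau_0,\ldots,\tau_j\in[0,q)$. Let
\[
h(u,z,w)=a\cdot u+pw+\tau_0+\sum_{s=1}^j\tau_sz_s,\qquad H=(h,|z|).
\]

We use the following fact twice. If $g$ is a normal density with any mean and standard deviation
$\sigma'$, and the line is tiled by intervals $J$ of length $\Delta$, then
\begin{equation}\label{eq:gauss}
\sum_J\sup_J g\le\frac1\Delta+\frac1{\sigma'}.
\end{equation}
Indeed, the supremum on $J$ exceeds the average on $J$ by at most the variation on $J$, and the total
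variation of $g$ is $2/(\sqrt{2\pi}\sigma')$. In particular, every nonzero $\delta\in\{0,\pm1\}^d$
satisfies
\begin{equation}\label{eq:collision}
\Pr[\dist(a\cdot\delta,p\Z)<1]\le2(1/p+1/\sigma)\le\frac1{8M}.
\end{equation}
Call such a $\delta$ \emph{short} if it has at most $d/6$ nonzero entries, and \emph{long} otherwise.
The zero vector is neither. Call $a$ \emph{good} if $\sum|a_i|\le q$ and
$\dist(a\cdot\delta,p\Z)\ge1$ for every short $\delta$. There are at most $2^{0.82d}$ short vectors,
and $\E\sum|a_i|\le q/d$. So $a$ is good with probability $1-o(1)$.

\medskip\noindent
\emph{Balancing $Y$.} A \emph{center} is a pair $\gamma=(c,\iota)$, where $c\in\bits^j$ and $\iota$ is
a block. Let $\phi_\gamma(u)$ be the fraction of those $w\in\iota$ for which $(u,c,w)\in Y$. For
$1\le s\le j$, modify the section $\{(u,w):(u,c^{(s)},w)\in Y\}$ in as few points as possible so that,
for every $u$, its density in every block is exactly $\phi_\gamma(u)$. Call the result $Y_{\gamma,s}$.

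Let $F(u,z,\iota)$ be the density of $Y$ in $\{(u,z)\}\times\iota$. This is the function $F_W$ of
Lemma~\ref{le:smooth}, where $W$ consists of the low bits of $w$, so $|W|\ge b/2$. Averaged over
$\gamma$ and the ordering, the density of the modified points is
$\E|F(u,c^{(s)},\iota')-F(u,c,\iota)|$, with $u,c,\iota,\iota'$ uniform. The two arguments are joined by
at most $\kappa+1$ flips outside $W$, through uniformly distributed points. By Lemma~\ref{le:smooth}
with $\lambda=b^{-1/4}$, this average is at most
\begin{equation}\label{eq:error}
(\kappa+1)\bigl(2\alpha b^{-1/4}+2e^{-\sqrt b/4}\bigr)=o(\alpha).
\end{equation}

\medskip\noindent
\emph{Configurations.} A \emph{configuration} is a tuple $\omega=(\gamma,C,x_1,\ldots,x_j)$, where
$\gamma=(c,\iota)$ is a center, $C$ is a cap, and $x_s=(u_s,w_s)\in Y_{\gamma,s}$ with $u_s\in C$. Its
\emph{points} are the vertices $\hat x_s=(u_s,c^{(s)},w_s)$. Put
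$\phi_\gamma(C)=\sum_{u\in C}\phi_\gamma(u)$. Given $(\gamma,C)$, there are $B\phi_\gamma(C)$ choices for
each $x_s$.

For a fixed ordering, define a distribution $\pi$ on configurations as follows. Choose $(\gamma,C)$ with
probability
\[
\frac{\Pr[C]}{2^{j+\kappa}}\cdot\frac{\phi_\gamma(C)}{\alpha M},
\]
and then choose the $x_s$ independently and uniformly. By Lemma~\ref{le:caps}\,\emph{b)} these
probabilities sum to $1$. For fixed $\gamma$, $s$ and $x=(u,w)\in Y_{\gamma,s}$ we have
\begin{equation}\label{eq:beta}
\pi(\text{the center is }\gamma\text{ and }x_s=x)
=\sum_{C\ni u}\frac{\Pr[C]}{2^{j+\kappa}\alpha MB}=\frac1{2^\kappa|Y|}=:\beta.
\end{equation}
Given this event, $C$ is distributed as a random cap conditioned to contain $u$. By (\ref{eq:error}) and
(\ref{eq:beta}), the average of $\pi(\hat x_s\notin Y)$ over the orderings is $o(1)$.

Call $(\gamma,C)$, and the configurations extending it, \emph{heavy} if $\phi_\gamma(C)\ge\alpha M/2$. The
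heavy configurations have $\pi$-probability at least $1/2$. Define
\[
\mathrm{wt}(\omega)=
\begin{cases}
q^{j-1}\pi(\omega)&\text{if $\omega$ is heavy and }
\rnd{h(\hat x_1)}\equiv\ldots\equiv\rnd{h(\hat x_j)}\pmod q,\\
0&\text{otherwise.}
\end{cases}
\]
For fixed $c$, the shifts $T_s=\tau_0+\sum_i\tau_ic^{(s)}_i=(\tau_0+\sum_i\tau_ic_i)\pm\tau_s$ are
independent and uniform modulo $q$. So for every $a$ and every heavy $\omega$,
\begin{equation}\label{eq:mean}
\E_\tau\,\mathrm{wt}(\omega)=\pi(\omega).
\end{equation}

Call the point $\hat x_s$ of $\omega$ \emph{useful} if $\hat x_s\in Y$ and
$\dist(a\cdot(u-u_s),p\Z)\ge1$ for every $u\in C\setminus\{u_s\}$. We claim that if $a$ is good and
$\mathrm{wt}(\omega)>0$, then the useful points of $\omega$ form a union of at most ten $H$-pieces.

The values $h(\hat x_s)$ lie in an interval of length $4q$, and their roundings are congruent modulo $q$.
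So there are at most five different roundings. There are at most two different weights $|c^{(s)}|$. Thus
the useful points meet at most ten fibers. Take one of these, and let $P$ be the set of the $z$-parts of the
useful points in it. No point of this fiber has $z=c$, as $c$ has the wrong weight. By (\ref{eq:G}), for large
$K$ the form $L_C(u)+KG_P(z)$ exceeds zero at a point of the fiber iff $u\in C$ and $z\in P$. For such a point
$(u,c^{(s)},w)$ we have $|a\cdot(u-u_s)+p(w-w_s)|<1$. Since $\hat x_s$ is useful, it follows that $u=u_s$, and
then that $w=w_s$. This proves the claim.

\medskip\noindent
\emph{Selecting the pieces.} For $x\in Y$ let $\xi(x)=0$ if $a$ is not good, and otherwise let
\[
\xi(x)=\frac{|Y|}{j}\sum_{\omega:\ x\text{ is a useful point of }\omega}\mathrm{wt}(\omega).
\]
For fixed $\omega$ and $s$, the second condition for usefulness fails with probability at most $1/8$, by
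(\ref{eq:collision}). Hence (\ref{eq:mean}) gives
\begin{equation}\label{eq:first}
\sum_{x\in Y}\E\,\xi(x)\ge\bigl(\tfrac12-\tfrac18-o(1)\bigr)|Y|\ge|Y|/4.
\end{equation}
We show below that
\begin{equation}\label{eq:second}
\E\,\xi(x)^2\le2\qquad\text{for every }x\in Y.
\end{equation}
If $a$ is not good, select nothing. If it is good, select each $\omega$ independently with probability
$1-\exp(-|Y|\,\mathrm{wt}(\omega)/(8j))$, and take the pieces formed by its useful points. By (\ref{eq:mean}),
the expected number of pieces is at most $10|Y|/(8j)=O(|Y|/b)$. A point $x$ is covered with conditional
probability $1-e^{-\xi(x)/8}\ge\xi(x)/8-\xi(x)^2/128$. By (\ref{eq:first}) and (\ref{eq:second}), the expected
number of covered points is at least $|Y|/32-|Y|/64=|Y|/64$, as required.

\medskip\noindent
\emph{The second moment.} It remains to prove (\ref{eq:second}). Fix the ordering and the point $x$. There are
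at most $j2^\kappa$ pairs $(\gamma,s)$ for which $x$ can be the point $\hat x_s$ of a configuration with center
$\gamma$. Fix such a pair, say with $s=1$, and let $X$ be the total weight of the configurations with center
$\gamma$ and $\hat x_1=x$. As $(|Y|/j)\cdot j2^\kappa\cdot\beta=1$, by the triangle inequality in $L^2$ it
suffices to prove
\begin{equation}\label{eq:goal}
\E\bigl[1_{a\text{ good}}\,X^2\bigr]\le2\beta^2.
\end{equation}

Given $a$ and $T_1$ modulo $q$, the residue $v$ of $\rnd{h(x)}$ modulo $q$ is fixed. By (\ref{eq:beta}),
\[
X=\beta\,\E_C\Bigl[1_{(\gamma,C)\text{ heavy}}\prod_{s=2}^j
q\,\Pr_{x_s}\bigl[\rnd{h(\hat x_s)}\equiv v\bigr]\Bigr],
\]
where $C$ is conditioned to contain $u_1$. Write $X^2$ using an independent copy $C'$, $x_s'=(u_s',w_s')$.
Put $\delta_s=u_s-u_s'$ and $\Lambda(t)=\max\{0,1-\dist(t,q\Z)\}$. The probability over $T_s$ that both $x_s$
and $x_s'$ satisfy the congruence is $\Lambda(a\cdot\delta_s+p(w_s-w_s'))/q$. This is zero if $a$ is good and
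$\delta_s$ is short. Since the $T_s$ are independent modulo $q$,
\begin{equation}\label{eq:product}
\E\bigl[1_{a\text{ good}}\,X^2\bigr]\le
\beta^2\,\E_{C,C'}\Bigl[1_{\text{both heavy}}\ \E\prod_{s=2}^jZ_s\Bigr],
\end{equation}
where
\[
Z_s=q\,\Lambda\bigl(a\cdot\delta_s+p(w_s-w_s')\bigr)\,1_{\delta_s\text{ not short}}.
\]
The inner expectation is over the $x_s,x_s'$ and the unconditioned normal vector $a$.

Fix heavy $C,C'$ and an index $s$. Condition on $x_t$, $x_t'$ and $a\cdot\delta_t$ for $2\le t<s$. These
determine $Z_2,\ldots,Z_{s-1}$. Let $V$ be the span of these $\delta_t$, so $\dim V\le j$. Given also $x_s$ and
$x_s'$, the variable $a\cdot\delta_s$ is normal with standard deviation $\sigma\dist(\delta_s,V)$, possibly zero,
and its distribution does not depend on $w_s,w_s'$. We split the conditional expectation of $Z_s$ into two parts.

First consider $\dist(\delta_s,V)\ge1/d$, and fix $u_s,u_s',w_s'$. By the construction of $Y_{\gamma,s}$, the
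integer $w_s$ falls into each block with probability exactly $2^{-\kappa}$. The blocks, scaled by $p$ and
translated by multiples of $q$, correspond to a tiling of the line by intervals of length $q2^{-\kappa}$. By
(\ref{eq:gauss}), the density of $a\cdot\delta_s+p(w_s-w_s')$ modulo $q$ is at most
\[
2^{-\kappa}\left(\frac{2^\kappa}{q}+\frac d\sigma\right)=\frac{1+d^32^{-\kappa}}q\le\frac{1+d^{-2}}q.
\]
The integral of $\Lambda$ over a period is $1$. So this part contributes at most $1+d^{-2}$.

Next consider $\dist(\delta_s,V)<1/d$. For any values of $a\cdot\delta_s$ and $w_s'$, at most one value of $w_s$
makes $\Lambda$ nonzero. Hence a single pair $(u_s,u_s')$ contributes at most
\[
q\cdot\frac1{B\phi_\gamma(C)}\cdot\frac1{\phi_\gamma(C')}\le\frac{128}{\alpha^2M}\le\frac{d^7}M.
\]
There are $|C\cap C'|$ pairs with difference zero, and at most $2^{5d/6}$ pairs with any given long difference.

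Moreover, at most $3^j$ vectors of $\{0,\pm1\}^d$ are within $1/d$ of $V$. This is clear if $V=\{0\}$. Otherwise
take a basis of $V$ and a set $I$ of $\dim V$ coordinates on which its minor has the largest absolute value. By
Cramer's rule, $\|y\|_\infty\le\sum_{i\in I}|y_i|$ for all $y\in V$. If two of the vectors agree on $I$, then
their difference is within $2/d$ of some $y\in V$, and $|y_i|\le2/d$ for $i\in I$. All entries of the difference
then have absolute value at most $2j/d+2/d<1$, so the two vectors are equal.

Since $3^j2^{5d/6}d^7/M\le d^{-2}$, the conditional expectation of $Z_s$ is at most
\[
1+2d^{-2}+d^7\,\frac{|C\cap C'|}{M},
\]
whatever the values conditioned on. This is at most $1+3d^{-2}$ if $|C\cap C'|\le d^{-9}M$, and it is always at
most $d^8$. Conditioning both caps to contain $u_1$ increases probabilities by a factor of at most $4^d$. By
Lemma~\ref{le:caps}\,\emph{c)}, the right-hand side of (\ref{eq:product}) is therefore at most
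\[
\beta^2\bigl((1+3d^{-2})^j+4^d\,d^{-d/7}\,d^{8j}\bigr)=(1+o(1))\beta^2,
\]
as $8j\le0.08d$. This proves (\ref{eq:goal}).
\end{proof}

Lemma~\ref{le:cover} covers only a constant fraction of a set. To cover everything we repeat it on disjoint sets
of coordinates, so that the map of one round does not split the pieces of another.

\begin{proof}[Proof of Theorem~\ref{th:one}]
Let $n$ be large, let $\ell$ be the largest power of two not exceeding $\log n$, and put $n'=n-\ell$. Write the
input as $(x,y)$, as in (\ref{eq:pattern}). Let $T=\lceil64\ln n\rceil$, and choose disjoint sets
$J_1,\ldots,J_T$ of coordinates of $x$ with sizes $b_t=\lfloor n/(4t^2)\rfloor$. Their total size is less than
$n/2$. Let $H_t$ be the map of Lemma~\ref{le:cover} on the coordinates $J_t$, chosen independently for each $t$,
and let
\[
H=(H_1,\ldots,H_T,|y|).
\]
This map has at most $(\ell+1)2^{n/2}$ fibers.

Each set $Y=Y_{S,P}$ is covered in $T$ rounds. Let $U_t$ be the part that is uncovered after round $t$, so
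$U_0=Y$. In round $t$, consider the subcubes with free coordinates $J_t$ in which $U_{t-1}$ has density at least
$b_t^{-3}$, and apply Lemma~\ref{le:cover} to $U_{t-1}$ in each of them. This is allowed because $U_{t-1}$ is
independent of $H_t$. At the end take the points of $U_T$ as singletons.

Let $A$ be a set chosen in round $t$, cut from a fiber of $H_t$ by the form $L$. Let $\rho(x)$ be the Hamming
distance of $x$ from the subcube in which $A$ was chosen. The other maps $H_{t'}$ are constant on this subcube,
and $|y|$ takes at most two values on $P$. So $A\times P$ meets at most two fibers of $H$. In these fibers $y$ is
never the center of $S$. Hence for large $K$ the form $L(x)+K(G_P(y)-\rho(x))$ cuts from them exactly the points
of $A\times P$. Thus $A\times P$ is a union of at most two $H$-pieces. The same holds for a singleton $A$, with
$L=1$ and $\rho$ the Hamming distance from $A$.

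Put $\eta=b_T^{-3}=O(n^{-3}\log^6n)$. Then $\E|U_t|\le\frac{63}{64}\E|U_{t-1}|+\eta2^{n'}$, and so
\[
\E|U_t|\le(63/64)^t\,|Y|+64\eta2^{n'}.
\]
As $(63/64)^T\le1/n$ and $T^3=O(n)$, the expected number of sets chosen for $Y$ is at most
\[
\sum_{t=1}^TO(t^2/n)\,\E|U_{t-1}|+\E|U_T|=O\bigl(|Y|/n+\eta2^{n'}\bigr).
\]
For fixed $S$ there are at most $n$ sets $Y_{S,P}$, and they are disjoint, so their total is $O(2^{n'}/n)$. There
are $2^\ell/\ell$ spheres $S$. Hence for some outcome $f^{-1}(1)$ is a union of $O(2^n/(n\ell))$ $H$-pieces.
Lemma~\ref{le:pieces} and Proposition~\ref{pr:forms} complete the proof.
\end{proof}

\section{A lower bound for an explicit function}

We now turn to functions computable in polynomial time. Let $IP_n$ be the mod 2 inner product of two $n$-bit
vectors. It has $2n$ variables, and $NN(IP_n)\ge2^{n/2}$ by~\cite{HLT}. With the same number of variables we
obtain nearly the square of this bound.

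\begin{thm}\label{th:explicit}
There are a constant $c$ and a polynomial-time computable family of functions $g_n:\bits^{2n}\to\bits$ such that
$NN(g_n)\ge2^n/n^c$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
We first show that a small representation yields a large constant rectangle.

\begin{lem}\label{le:rect}
If $f:\bits^n\times\bits^n\to\bits$ has $NN(f)\le m$, then $f$ is constant on a set $A\times B$ with
$|A|=|B|\ge2^n/m$.
\end{lem}

\begin{proof}
Take a max-plus representation of order $1$ with at most $m$ forms, and let $F$ be their maximum. Choose a
permutation $\psi$ of $\bits^n$ that maximizes $\sum_xF(x,\psi(x))$. Some form $L$ is the largest one at
$(x,\psi(x))$ for all $x$ in a set $A$ of size at least $2^n/m$. Since $L$ is affine, distinct $x,x'\in A$ satisfy
\begin{align*}
F(x,\psi(x'))+F(x',\psi(x))&\ge L(x,\psi(x'))+L(x',\psi(x))\\
&=L(x,\psi(x))+L(x',\psi(x'))=F(x,\psi(x))+F(x',\psi(x')).
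\end{align*}
If the inequality were strict, exchanging $\psi(x)$ and $\psi(x')$ would increase the sum. So
$F(x,\psi(x'))=L(x,\psi(x'))$. Thus $L$ is the largest form throughout $A\times\psi(A)$, and $f$ is constant there.
\end{proof}

Li~\cite{Li} proved that for every constant error there are a constant $c$ and a polynomial-time computable
one-bit extractor $g_n$ for two independent $n$-bit sources of min-entropy $c\log n$. Take the error to be less
than $1/2$. Then $g_n$ is not constant on any $A\times B$ with $|A|,|B|\ge n^c$, and Lemma~\ref{le:rect} gives the
bound.
\end{proof}

The \emph{sign-rank} of a $\pm1$ matrix is the least rank of a real matrix with the same signs. The bound for $IP_n$
in~\cite{HLT} comes from Forster's theorem~\cite{Forster} that the matrix $(-1)^{IP_n(x,y)}$ has sign-rank at least
$2^{n/2}$. Alon \emph{et al.}~\cite{AMY} record the upper bound $3^{n/2}$ for even $n$. The next observation shows
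that Forster's bound is of the right order, so this route cannot give more than a constant factor for $IP_n$.

\begin{prop}\label{pr:signrank}
The matrix $(-1)^{IP_n(x,y)}$ has sign-rank at most $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1$.
\end{prop}

\begin{proof}
Write $x=(a,u)$ and $y=(v,b)$, where $a$ and $v$ have $\lfloor n/2\rfloor$ bits. Then
$IP_n(x,y)\equiv a\cdot v+u\cdot b\pmod2$. Read $a$ and $b$ also as integers, and let $[t]$ be the binary string,
of the length required by the context, that represents $t$ modulo the corresponding power of two. Consider
\[
\sum_t\Bigl(4^{2ta-t^2}(-1)^{u\cdot[t-a]}\Bigr)\Bigl(4^{2tb}(-1)^{v\cdot[t-b]}\Bigr),
\]
where $t$ runs over the $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1$ possible values of $a+b$. Each term is a
matrix of rank one. After division by $4^{(a+b)^2}$, the term $t$ has absolute value $4^{-(t-a-b)^2}$. The term
$t=a+b$ then equals $(-1)^{IP_n(x,y)}$, and the others have total absolute value at most $2/3$.
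\end{proof}

\section{Remarks and open problems}

Theorem~\ref{th:main} gives the order of magnitude but not the leading constant, and the constants in the upper
bounds were not optimized. We do not know whether $2^{-n}\,n\log n\cdot\max_fNN(f)$ converges. By part \emph{b)} its
lower limit is at least $1$.

The proof of Theorem~\ref{th:one} searches among $n^{\Theta(n)}$ halfspaces. It would be interesting to find a
representation of the same size in time polynomial in the length of the truth table.

For explicit $n$-variable functions a quadratic gap remains between the lower bound $2^{n/2}/n^{O(1)}$ and the
largest possible complexity. Lemma~\ref{le:rect} cannot give more than $2^{n/2}$, so another method is needed. The
order of $NN(IP_n)$ also remains open. By Proposition~\ref{pr:signrank}, a bound of larger order than $2^{n/2}$ would
have to use more than the sign-rank of its matrix.

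\end{document}
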